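\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bp}{bp}

\title[Sharp error bounds for the topological entropy]
{Sharp error bounds for computing the topological entropy of multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first $n$ Min-Max symbols of an interval map with free end-points determine the lap number $\ell_n$ of its $n$th iterate, and $\frac1n\log\ell_n$ estimates its topological entropy $h$. We find the worst-case error of this estimate. Among unimodal maps it is attained, for every $n$, by the Feigenbaum map. For maps with $d$ turning points it is asymptotic to $(\log n)^2/(2n\log 2)$, whatever the value of $d$. From the same symbols we then obtain an estimate with error at most $C_d/n$, where $C_d$ is explicit. No estimate based on these symbols has a worst-case error of smaller order. For $h>0$ the error decays exponentially, with an explicit bound that depends only on $d$ and $h$.
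\end{abstract}

\maketitle

\section{Introduction}

The topological entropy \cite{AKM} of a piecewise monotone interval map is the exponential growth rate of the lap numbers of its iterates. Dil\~ao and Amig\'o \cite{DA} computed these numbers recursively for unimodal maps with free end-points, and pointed out that the speed at which the resulting estimates approach the entropy is unknown. Here we determine that speed in the worst case, for any number of turning points. We also extract from the same data an estimate whose worst-case error has the smallest possible order.

Let $I=[a,b]$ and $d\ge1$. We write $\mathcal F_d$ for the class of continuous maps $f:I\to I$ for which there are points $a=c_0<c_1<\dots<c_{d+1}=b$ such that
\begin{description}
\item[(I)] $f$ is strictly monotone on each interval $I_j=[c_j,c_{j+1}]$;
\item[(II)] $f$ has a local extremum at each point of $C=\{c_1,\dots,c_d\}$.
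\end{description}
The interval is arbitrary, and neither smoothness nor boundary conditions are assumed. A \emph{lap} of $f^n$ is a maximal interval of monotonicity. The next lemma is standard and follows by induction on $n$.

\begin{lemma}\label{turn}
A point $x\in(a,b)$ is a turning point of $f^n$ if and only if $f^r(x)\in C$ for some $0\le r<n$.
\end{lemma}

Let $\ell_n$ be the number of laps of $f^n$, with $\ell_0=1$. By Misiurewicz and Szlenk \cite{MS}, the entropy of $f$ is
\begin{equation}\label{ent}
h=\lim_{n\to\infty}\frac1n\log\ell_n=\inf_{n\ge1}\frac1n\log\ell_n .
\end{equation}
We call $s=e^h$ the growth number.

Many algorithms for $h$ are available. Some compare kneading sequences \cite{BKLP,BK}, and others use transition matrices or the variation of the iterates \cite{GB,BST,BS}. Several of them enclose $h$ between upper and lower bounds. For unimodal maps of positive entropy, exponential convergence in the number of kneading symbols goes back to Collet, Crutchfield and Eckmann \cite{CEE}, and Tiozzo \cite{T2} found the exact local exponent. For piecewise monotone maps, Steinberger \cite{St} estimates the accuracy of a matrix method through a spectral theorem.

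The direct method computes $\ell_n$ from Min-Max sequences. It starts with \cite{DDT}, and was extended to free end-points in \cite{DA}, to smooth multimodal maps in \cite{ADG}, and to all of $\mathcal F_d$ in \cite{AG}. The last of these algorithms stops when two consecutive estimates are close, which, as its authors remark, does not bound the error. The rate of convergence in \eqref{ent} was also raised by Buzzi \cite[Problem 1]{Bu}, who proposed Hofbauer's diagram as the tool.

Our bounds are uniform over $\mathcal F_d$, and so they cover the maps of small entropy, for which convergence is slowest. Let $\bp(j)$ be the number of partitions of $j$ into powers of two, and put
\[
\beta_n=\sum_{j=0}^n\bp(j)=\bp(2n),\qquad \Lambda_n=1+\sum_{j=0}^{n-1}\beta_j .
\]
Thus $(\Lambda_n)_{n\ge1}=(2,4,8,14,24,38,58,\dots)$. The asymptotic formula of Mahler and de Bruijn for $\bp$ \cite{dB} gives
\begin{equation}\label{mahler}
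\log\Lambda_n=\frac{(\log n-\log\log n)^2}{2\log2}+O(\log n).
\end{equation}
Theorem~\ref{main1} shows that $\ell_n\le\Lambda_ns^{n-1}$ for all unimodal maps, with equality for the Feigenbaum map, and that further turning points cost only a factor polynomial in $n$. Theorem~\ref{main2} gives an estimate $h_n$, computed from the first $n$ symbols, such that
\[
0\le h-h_n\le \frac{9d^2\log(2000d^2)}{n}\qquad\text{for all }f\in\mathcal F_d ,
\]
and shows that the order $1/n$ is optimal. To our knowledge these uniform upper bounds are new. The examples showing their sharpness are classical \cite{MT,T2}.

The proofs use a version of Hofbauer's Markov diagram \cite{H}. We record it only at cutting times, as in \cite{HK}, and label its vertices by postcritical indices, in the spirit of \cite{T1}. We also borrow the reduction to finitely many vertices from \cite{BGMY}, and the use of cycles of intervals from the spectral decomposition \cite{Bl}. What we add is a count of the paths of this graph that is uniform in $f$.

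We finish with the notation. For $0\le i\le d+1$ and $k\ge1$, the map $f^k$ has a strict local extremum at $c_i$, one-sided if $c_i$ is an end-point. The \emph{Min-Max symbol} $\omega^i_k$ records whether it is a maximum or a minimum, together with its \emph{address}, the lap $I_j$ that contains $f^k(x)$ for all $x$ near $c_i$. The symbols are determined by the itineraries of the $c_i$ and the orientation of $f$ \cite{AG}. By the \emph{first $n$ symbols} of $f$ we mean all $\omega^i_k$ with $k\le n$.

\section{Geometry of the laps: the graph of the Min-Max sequences}

The \emph{order} of $x\in(a,b)$ is the least $r\ge0$ with $f^r(x)\in C$, or $\infty$ if there is none. If the order is $r$ and $f^r(x)=c_i$, the \emph{index} of $x$ is $i$. The points $a$ and $b$ have order $0$ and indices $0$ and $d+1$.

A \emph{piece} is a lap of some $f^n$, $n\ge1$. By Lemma~\ref{turn}, the pieces are the closed intervals whose end-points have finite orders and whose interior points have order greater than both. The \emph{date} of a piece is the larger of the orders of its end-points, and its \emph{level} is the absolute value of their difference. We give a piece $Z$ of date $n$ and level $k$ a \emph{label} $v$, and set $P_v=f^n(Z)$, as follows.
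\begin{itemize}
\item If $k=0$, then $f^n(Z)$ is a lap $I_i$, and $v=I_i$.
\item If $k\ge1$, then $v=(i,k)$, where $i$ is the index of the end-point of smaller order. The interval $f^n(Z)$ runs from $f^k(c_i)$ to the next point of $C$, downwards if $\omega^i_k$ is a maximum and upwards otherwise.
\end{itemize}
So $P_v$ depends only on $v$. In both cases we write its end-points as $f^k(c_i)$ and $c_j$, with $j=i+1$ when $k=0$.

\begin{lemma}\label{shift}
If $f^r$ is monotone on an interval $J$, it maps the pieces contained in $\inte J$ bijectively onto those contained in $\inte f^r(J)$. It preserves their labels and lowers their dates by $r$.
\end{lemma}

\begin{proof}
Points of $\inte J$ have order at least $r$. Hence $f^r$ lowers their orders by $r$ and preserves their indices.
\end{proof}

With $i,j,k$ as above, let $\tau=\tau(v)$ be the least $r\ge1$ such that $\omega^i_{k+r}$ and $\omega^j_r$ have different addresses, or $\infty$ if there is none.

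\begin{lemma}\label{split}
Let $Z$ have date $n$ and label $v$. If $\tau=\infty$, then $Z$ contains no other piece. Otherwise $Z$ is first subdivided into pieces of date $n+\tau$. Their labels are $(i,k+\tau)$, $(j,\tau)$, and the laps of $f$ lying strictly between the addresses of $\omega^i_{k+\tau}$ and $\omega^j_\tau$.
\end{lemma}

\begin{proof}
As long as $f^r$ is monotone on $P_v$, the interval $f^r(P_v)$ has end-points $f^{k+r}(c_i)$ and $f^r(c_j)$. Near them it lies in the addresses of $\omega^i_{k+r}$ and $\omega^j_r$. Its interior therefore meets $C$ for the first time when $r=\tau$. The points of $C$ in it correspond to the points of order $n+\tau$ in $Z$, while the end-points of $Z$ have orders $n-k$ and $n$.
\end{proof}

Let $G$ be the graph whose vertices are the labels that occur, with an edge of \emph{length} $\tau(v)$ from $v$ to each label listed in Lemma~\ref{split}. At most $d+1$ edges leave a vertex, and at most two of them end at a positive level. The vertices $(i,k)$ with a given $i$ form \emph{column} $i$. When $k\ge1$, we call the edge to $(i,k+\tau)$ a \emph{climb} and the edge to $(j,\tau)$ a \emph{fall}. The length $|\pi|$ of a path is the sum of the lengths of its edges, and paths may be empty. Three facts are immediate from Lemma~\ref{split}.
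\begin{itemize}
\item Along a path the level increases by at most the length.
\item An edge that is not a climb and ends at a positive level has length equal to that level.
\item No edge enters $I_0$ or $I_d$, and the columns $0$ and $d+1$ can be entered only from these two vertices.
\end{itemize}

If $Z$ has date $n$ and label $v$, the paths $\pi$ from $v$ to $w$ correspond bijectively to the pieces with label $w$ contained in $Z$, the date being $n+|\pi|$. Let $Z(\pi)\subset P_v$ be the image of that piece under $f^n$. It is a lap of $f^{|\pi|+1}|_{P_v}$, and $f^{|\pi|}$ maps it onto $P_w$. By Lemma~\ref{shift}, the pieces contained in $\inte P_v$ are exactly the $Z(\pi)$ contained in $\inte P_v$, and such a piece has date $|\pi|$ and label $w$.

\begin{lemma}\label{column}
Each vertex $(i,k)$ is reached from level $0$ by a path of length $k$. If $(i,k)$ and $(i,k')$ are vertices and $k<k'$, then $k+\tau(i,k)\le k'$. Thus consecutive vertices of a column are joined by a climb.
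\end{lemma}

\begin{proof}
If $Z$ has date $n$ and label $(i,k)$, then $Y=f^{n-k}(Z)$ is a piece bounded by $c_i$ and a point $y$ of order $k$. This proves the first statement. Choose $Y'$ and $y'$ likewise for $(i,k')$. The intervals $f(Y)$ and $f(Y')$ lie on the same side of their common end-point $f(c_i)$. The point $f(y)$ has order $k-1$, whereas all points of $f(Y')$ other than $f(c_i)$ have order at least $k'-1$. Hence $f(y)\notin f(Y')$, and so $f(y')\in\inte f(Y)$. Then $f^k(y')$ is an interior point of $P_{(i,k)}$ of order $k'-k$, which gives $\tau(i,k)\le k'-k$.
\end{proof}

\begin{example}\label{feig}
Consider a logistic map $4\mu x(1-x)$ on $[0,1]$, with $1/2<\mu\le1$. Put $\varepsilon_k=1$ or $-1$ according as the address of $\omega^1_k$ is $I_0$ or $I_1$. The kneading determinant is $D(t)=1+\sum_{k\ge1}\varepsilon_1\cdots\varepsilon_kt^k$, and the recursion of \cite{DDT,DA} can be written as the identity of Milnor and Thurston \cite{MT}
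\begin{equation}\label{gf}
\sum_{n\ge0}(\ell_{n+1}-\ell_n)t^n=\frac1{(1-t)D(t)} .
\end{equation}
We use the following classical members of this family \cite{MT,T2}. The Feigenbaum map $F_\infty$ has entropy $0$. The band-merging map $F_r$, obtained from the full map by $r\ge0$ period doublings, has entropy $2^{-r}\log2$. Their determinants are
\begin{equation}\label{dets}
D_\infty(t)=\prod_{j\ge0}(1-t^{2^j}),\qquad
D_r(t)=\frac{1-2t^{2^r}}{1-t^{2^r}}\prod_{0\le j<r}(1-t^{2^j}).
\end{equation}
By \eqref{gf}, the lap numbers of $F_\infty$ are the numbers $\Lambda_n$.

For $d\ge2$, extend any of these maps to $[0,d]$ by giving it the values $0,1,0,\dots$ at $1,2,3,\dots$ and interpolating linearly. The extension belongs to $\mathcal F_d$. Its $n$th lap number lies between $\ell_n$ and $\ell_n+(d-1)\ell_{n-1}$, so its entropy is unchanged. The symbols of the points $0,1,\dots,d$ are the same for all these maps.
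\end{example}

\section{Counting laps}

The laps of $f^n$ correspond to distinct paths of length less than $n$ that start at level $0$. We first note that few paths avoid repeating a vertex. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{saw}
For $n\ge2$, at most $(2dn)^{4d+4}$ paths of length at most $n$ start at level $0$ and visit no vertex twice.
\end{lemma}

It remains to control the repetitions. A \emph{loop} is a nonempty closed path, and it is \emph{primitive} if it is not a power of a shorter loop. For a subgraph $H$, let $\sigma(H)$ be the least $\sigma\ge1$ such that, for all $n$, there are at most $\sigma^n$ loops of $H$ of length $n$ at each vertex. The number of loops of length $n$ at a vertex is supermultiplicative in $n$ and at most $\ell_{n+1}$. Hence
\begin{equation}\label{sig}
\sigma(H)\le\sigma(G)\le s .
\end{equation}
The \emph{weight} at $t\in(0,1)$ of a set of paths is $\sum t^{|\pi|}$. By supermultiplicativity, if the loops of $H$ at each vertex have finite weight at $t$, then $\sigma(H)\le1/t$.

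Let $\lambda$ be a loop at $v$. It contains an edge that is not a climb. After such an edge, both end-points of the current piece have order at least the date at which the edge began. Going twice round $\lambda$ therefore discards both original end-points:
\begin{equation}\label{inside}
Z(\lambda^{r+2})\subset\inte Z(\lambda^r)\qquad(r\ge0),
\end{equation}
where $Z(\lambda^0)=P_v$. In particular, the end-points of $Z(\lambda^2)$ pass through $C$ on their way to the end-points of $P_v$. So:
\begin{equation}\label{ends}
\text{each end-point of $P_v$ is on the orbit of a point of }C\cap\bigcup_{n\ge0}f^n(P_v).
\end{equation}
The set $Q(\lambda)=\bigcap_rZ(\lambda^r)$ is a compact interval or a point, and $f^{|\lambda|}$ maps it into itself. We call $\lambda$ \emph{free} if no point of $C$ has a forward orbit that meets $Q(\lambda)$.

\begin{lemma}\label{loops}
\begin{description}
\item[(a)] Up to cyclic permutation, at most $d$ primitive loops are not free.
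\item[(b)] If $\lambda$ is primitive, $f$ has a periodic point of least period $|\lambda|$.
\item[(c)] Let $\lambda$ be a free loop at $v$, and let $w$ lie on some loop. If $f^n(P_w)$ meets $Q(\lambda)$, there is a path from $w$ to $v$ whose length is congruent to $n$ modulo $|\lambda|$.
\end{description}
\end{lemma}

\begin{proof}
Let $x\in Q(\lambda)$. The pieces of large date that contain $x$ are the $Z(\pi)$ with $\pi$ an initial segment of $\lambda\lambda\cdots$. By \eqref{inside}, for any $r$ they eventually lie in the interior of a lap of $f^r$. If $f^r(x)\in Q(\lambda')$, Lemma~\ref{shift} shows that the infinite paths $\lambda\lambda\cdots$ and $\lambda'\lambda'\cdots$ eventually coincide after a shift of $r$ in time.

Consequently, if one orbit meets $Q(\lambda)$ and $Q(\lambda')$ and both loops are primitive, they are cyclic permutations of each other. This proves (a). For (b), take $x\in Q(\lambda)$ fixed by $f^{|\lambda|}$. If $f^r(x)=x$, then $\lambda\lambda\cdots$ has period $r$ in time, so $|\lambda|$ divides $r$.

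For (c), choose a lap $J$ of $f^n|_{P_w}$ whose image meets $Q(\lambda)$. By \eqref{ends} and Lemma~\ref{turn}, the end-points of $f^n(J)$ are on orbits of points of $C$, so they are not in $Q(\lambda)$. Hence $Q(\lambda)\subset\inte f^n(J)$, and $Z(\lambda^r)\subset\inte f^n(J)$ for some $r\ge2$. By Lemma~\ref{shift}, $\inte P_w$ contains a piece of date $n+r|\lambda|$ with label $v$. This piece gives the path.
\end{proof}

A \emph{component} is a maximal strongly connected subgraph $S$ of $G$ that contains a loop. It is \emph{simple} if it is a single circuit, and \emph{branched} otherwise. Its period $p$ is the greatest common divisor of the lengths of its loops. Let $G(S)$ be the part of $G$ accessible from $S$. For $v\in S$ and $j\in\mathbb Z/p\mathbb Z$, put
\[
X_j=\bigcup_{n\ge0,\ n\equiv j}f^n(P_v),\qquad X(S)=\bigcup_jX_j .
\]
Every large multiple $n$ of $p$ is the length of a loop at $v$, and then $f^n(P_v)\supset P_v$. So each $X_j$ is a directed union of intervals, hence an interval, and $f(X_j)=X_{j+1}$. It follows that $X(S)$ has finitely many connected components and that $f$ permutes them cyclically. We call them \emph{bands} and denote their number by $q(S)$. The set $X(S)$ does not depend on $v$, and it contains $P_w$ for each $w\in G(S)$. Hence $q(S)$ divides the length of every loop of $G(S)$.

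\begin{lemma}\label{comp}
\begin{description}
\item[(a)] If $S$ is branched, then $q(S)\,h>\frac14\log2$.
\item[(b)] From the components met by a path one can discard at most $2d-1$ so that the remaining ones, $S_0,S_1,\dots$ in the order met, satisfy $q(S_j)\ge2^j$.
\end{description}
\end{lemma}

\begin{proof}
(a) At some vertex of $S$ there are loops $\lambda,\lambda'$ with different first edges. Then $\lambda\lambda'$ and $\lambda'\lambda$ are different loops of equal length, so the number of loops of length $pr$ at that vertex tends to infinity with $r$. If $r$ is prime, such a loop is primitive unless it is the $r$th power of one of the finitely many loops of length $p$ there. Thus $S$ has a primitive loop of length $pr$ for every large prime $r$.

A continuous interval map with a point of least period $2^uv'$, where $v'>1$ is odd, has entropy greater than $2^{-u-1}\log2$ \cite{BGMY}. With Lemma~\ref{loops}(b), this gives $ph>\frac12\log2$. It remains to show that $q(S)\ge p/2$.

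By Lemma~\ref{loops}(a), $S$ has a free loop $\lambda$. Define the $X_j$ from its base vertex $v$, and take $x_0\in Q(\lambda)$. By Lemma~\ref{loops}(c) with $w=v$, the point $x_0$ lies in $X_0$ and in no other $X_j$. Taking preimages of $x_0$, we find in each $X_j$ a point $x_j$ that lies in no other $X_i$.

Say that distinct indices $i,j$ are linked if $X_i\cup X_j$ is connected. Then $i+1,j+1$ are also linked, so all indices have the same number of links. If $i,j$ are linked, none of the other chosen points lies between $x_i$ and $x_j$. The index of the leftmost chosen point therefore has at most one link. So each band is made of at most two of the $X_j$, and $q(S)\ge p/2$.

(b) First discard the components with no free loop. By Lemma~\ref{loops}(a) there are at most $d$ of them. Let $S,S'$ be consecutive among the others. Then $X(S')\subset X(S)$, and the inclusion of bands commutes with the cyclic permutations. Hence $q(S)$ divides $q(S')$.

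Suppose that $q(S')=q(S)$ and $C\cap X(S')=C\cap X(S)$. Then each band of $X(S)$ contains exactly one band of $X(S')$. Let $\lambda$ be a free loop at $v\in S$. By \eqref{ends}, both end-points of $P_v$ belong to $X(S')$. They lie in one band of $X(S)$, hence in one band of $X(S')$. Therefore $Q(\lambda)\subset P_v\subset X(S')$. Lemma~\ref{loops}(c) now gives a path from $S'$ back to $S$, which is impossible.

So at each step either $q$ at least doubles or $C\cap X$ loses a point. This set never grows, and it is nonempty by \eqref{ends}. Hence $q$ fails to double at most $d-1$ times, and we discard the later component at each such step.
\end{proof}

By part (a), branched components exist only if $h>0$. Set
\[
B=67d^2,\qquad N=9d^2,\qquad\text{and, if }h>0,\quad L=(\log4)/h .
\]
A vertex is \emph{low} if its level is less than $L$, and \emph{high} otherwise. A \emph{bridge} is a path whose vertices, except possibly the first and the last, are high.

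\begin{lemma}\label{weights}
Let $S$ be branched, $q=q(S)$, $0<t\le s^{-4/5}$ and $v\in G(S)$.
\begin{description}
\item[(a)] The bridges starting at $v$ have weight at most $B$.
\item[(b)] If $H$ is a subgraph of $G(S)$ and $\sigma(H)\le\sigma<1/t$, the paths of $H$ starting at $v$ have weight at most $2(BU)^N$, where $U=(1-(\sigma t)^q)^{-1}$.
\end{description}
\end{lemma}

\begin{proof}
Lemma~\ref{comp}(a) gives $L<8q$ and $t^q<2^{-1/5}<7/8$. Also $t^L\le4^{-4/5}<1/3$.

If $(i,k)\in G(S)$, the band containing $f^k(c_i)$ contains $P_{(i,k)}$, and hence a point of $C$. Since the bands are permuted cyclically, a column has at most $d$ vertices of $G(S)$ in any $q$ consecutive levels. Moreover, $G(S)$ avoids $I_0$, $I_d$ and the columns $0$ and $d+1$. So it has at most $d-1+8d^2\le N-1$ low vertices.

(a) Start at a high vertex of $G(S)$. The paths consisting only of climbs have weight at most $d/(1-t^q)\le8d$. Now list, by increasing length, the paths consisting of climbs followed by one fall to a high vertex. Such a fall, and the climb from the same vertex, have length at least $L$. So the $j$th path of the list has length at least $jL$, and the list has weight at most $\sum_{j\ge1}3^{-j}=1/2$. The paths with only high vertices therefore have weight at most $8d\sum_{r\ge0}2^{-r}=16d$.

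A bridge with two or more edges consists of an edge to a high vertex, a path with only high vertices, and a last edge. So the bridges from $v$ have weight at most
\[
1+(d+1)+2\cdot16d\,(d+1)\le B .
\]

(b) The closed paths of $H$ at a vertex, including the empty one, have weight at most $U$. Cut a path at its first low vertex, then at its last visit to that vertex, then at the next low vertex, at the last visit to that one, and so on. The low vertices used are distinct. We obtain $r+1$ bridges alternating with $r$ closed paths, for some $0\le r\le N-1$. The total weight is at most $\sum_{r<N}B^{r+1}U^r\le2(BU)^N$.
\end{proof}

\section{Main results}

We first combine the lemmas of the previous section.

\begin{lemma}\label{master}
If $n\ge2$, $0<t\le s^{-4/5}$ and $\sigma(G)t<1$, then
\begin{equation}\label{count}
\ell_n\le(2dn)^{4d+4}\,n^{2d-1}\beta_{n-1}\cdot2\Big(\frac{B}{1-\sigma(G)t}\Big)^Nt^{-(n-1)} .
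\end{equation}
Moreover, $\sigma(G)=s$.
\end{lemma}

\begin{proof}
Take a path of length less than $n$ from level $0$. Write it as $\pi'\pi''$, cutting at its first vertex in a branched component. If there is no such vertex, $\pi''$ is empty.

The path $\pi'$ crosses each simple component in a single stretch. Deleting the complete turns round these circuits leaves a path with no repeated vertex, and Lemma~\ref{saw} counts those paths. To recover $\pi'$ it suffices to know the number of turns in each circuit. Apply Lemma~\ref{comp}(b). For each discarded circuit there are at most $n$ choices. For the others, the numbers of turns $m_j$ satisfy $\sum_jm_j2^j\le n-1$, and this inequality has $\beta_{n-1}$ solutions in nonnegative integers.

Given $\pi'$, Lemma~\ref{weights}(b) bounds the number of paths $\pi''$ by the remaining factors of \eqref{count}, since each has weight at least $t^{n-1}$. These factors exceed $1$, so they also cover the case in which no branched component is met.

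If $\sigma(G)<s$, we may take $t>1/s$ in \eqref{count}. As $\beta_n$ grows subexponentially by \eqref{mahler}, this contradicts \eqref{ent}.
\end{proof}

The equality $\sigma(G)=s$ is the analogue of a theorem of Hofbauer \cite{H}. The uniformity of \eqref{count} gives our first main result.

\begin{theorem}\label{main1}
Let $n\ge2$.
\begin{description}
\item[(a)] For every $f\in\mathcal F_d$,
\[
s^n\le\ell_n\le(67d^2n)^{18d^2}\Lambda_n\,s^n .
\]
\item[(b)] For every $f\in\mathcal F_1$ we have $\ell_n\le\Lambda_n\,s^{n-1}$, with equality for the Feigenbaum map.
\end{description}
\end{theorem}

\begin{proof}
(a) The lower bound is \eqref{ent}. Put $t=(1-1/n)/s$ in \eqref{count}. Then $1-\sigma(G)t=1/n$ and $t^{-(n-1)}\le3s^n$. Now use $\beta_{n-1}\le\Lambda_n$ and
\[
6(2dn)^{4d+4}n^{2d-1}\le(Bn)^{6d+3}\le(Bn)^N .
\]

(b) Let $z_n=\ell_{n+1}-\ell_n$, so that $z_0=1=\beta_0$. We prove that $z_n\le\beta_ns^n$ for all $n\ge1$. Summation then gives the inequality, and equality for $F_\infty$ was noted in Example~\ref{feig}.

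Since $d=1$, every subdivision produces two pieces, and $z_n$ is the number of subdivisions at date $n$. If column $1$ is empty there are none. Otherwise let $k_0$ be its lowest level, and let $A_n$ be the number of paths $\pi$ from $(1,k_0)$ that end with a fall and satisfy $k_0+|\pi|\le n$. We claim that
\begin{equation}\label{zA}
z_n\le2+2A_n .
\end{equation}
Call a piece outer if it contains $a$ or $b$. At most two outer pieces are subdivided at date $n$. Any other piece subdivided at that date lies in a smallest outer piece $Y$, say of date $u$. The non-outer part of the subdivision of $Y$ has a label $(1,k)$ and date $u+k$. The subdivision at date $n$ is then specified by a path from $(1,k)$ of length $n-u-k$ that ends with a fall. Prefix the climbs from $(1,k_0)$ to $(1,k)$. The resulting path $\pi$ has $k_0+|\pi|=n-u$. Together with the end-point of $I$ contained in $Y$, it determines $u$, $Y$, $k$ and the subdivision. This proves \eqref{zA}.

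Call the set of levels $[2^j,2^{j+1})$ the $j$th block, and let $g_j$ be the highest vertex of column $1$ in it, if there is one. By Lemma~\ref{column}, a fall in column $1$ never raises the level. A vertex of block $j$ other than $g_j$ has $k+\tau<2^{j+1}$, so its fall ends below $2^j$.

Let $\pi$ be counted by $A_n$ and end at level $k$ in block $r$. Extend it by climbs to $g_r$. The extended path determines $\pi$, which ends at the last fall.

Suppose that at some moment the extended path is at the lowest vertex of a block $j\le r$ and never afterwards goes below $2^j$. This is the case at the start. It must then climb directly to $g_j$. Let $\lambda_j$ be its part from that moment to its last visit to $g_j$. If $j<r$, it stays above $g_j$ from then on, because it could not regain the higher levels without passing through $g_j$. So the same situation occurs in the next occupied block.

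The extended path is thus the direct ascent from $(1,k_0)$ to $g_r$, with a closed path $\lambda_j$ inserted at each $g_j$, and $\lambda_j$ stays at levels at least $2^j$. For unoccupied blocks we take $\lambda_j$ empty. The path $\lambda_r$ contains the last fall, and
\[
2^r+\sum_{j\le r}|\lambda_j|\le k+\sum_{j\le r}|\lambda_j|=k_0+|\pi|\le n .
\]
Write $\lambda_j$ as a product of $m_j$ first-return loops at $g_j$. Each of them contains a fall to a level at least $2^j$, and so has length at least $2^j$. Hence
\begin{equation}\label{vec}
m_r\ge1,\qquad 2^r+\sum_{j\le r}m_j2^j\le n .
\end{equation}
By \eqref{sig}, the loops at $g_j$ have finite weight for all $t<1/s$. So the first-return loops at $g_j$ satisfy $\sum s^{-|\lambda|}\le1$. For fixed $(m_0,\dots,m_r)$, the sum of $s^{-\sum|\lambda_j|}$ over all choices of $(\lambda_0,\dots,\lambda_r)$ is therefore at most $1$, and at most $s^n$ choices have $\sum|\lambda_j|\le n$.

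The solutions $(r;m_0,\dots,m_r)$ of \eqref{vec} correspond to the binary partitions of $2,\dots,n$ whose largest part is repeated. Merging two largest parts maps these bijectively onto the binary partitions of $2,\dots,n$ whose largest part is not repeated. So there are $(\beta_n-2)/2$ solutions, and \eqref{zA} gives $z_n\le2+(\beta_n-2)s^n\le\beta_ns^n$.
\end{proof}

\begin{corollary}\label{rate}
Let $E_d(n)=\sup_{f\in\mathcal F_d}\big(\frac1n\log\ell_n-h\big)$, for $n\ge2$. Then $E_1(n)=\frac1n\log\Lambda_n$, and
\[
0\le E_d(n)-\frac{\log\Lambda_n}{n}\le\frac{18d^2\log(67d^2n)}{n}.
\]
In particular, for each fixed $d$,
\[
E_d(n)=\frac{(\log n-\log\log n)^2}{2n\log2}+O\Big(\frac{\log n}{n}\Big).
\]
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{main1}. The lower bounds come from $F_\infty$ and its extension in Example~\ref{feig}. Then apply \eqref{mahler}.
\end{proof}

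The factor $(\log n)^2$ comes from chains of simple components, which carry no entropy. It can be removed by counting loops instead of paths. Let $G_n$ be the finite graph formed by the vertices of level at most $n$ and the edges leaving those vertices whose level $k$ satisfies $k+\tau\le n$. By Lemmas~\ref{split} and \ref{column}, it is determined by the first $n$ symbols. Define
\[
h_n=\log\sigma(G_n).
\]
This sequence is nondecreasing, and $0\le h_n\le h$ by \eqref{sig}.

\begin{theorem}\label{main2}
Let $n\ge2$.
\begin{description}
\item[(a)] For every $f\in\mathcal F_d$, \ $h-h_n\le2000\,d^2\,h\,e^{-nh/(9d^2)}$.
\item[(b)] For every $f\in\mathcal F_d$, \ $h-h_n\le9d^2\log(2000d^2)/n$.
\item[(c)] For a fixed $f$ with $h>0$, \ $h-h_n=O(e^{-nh})$ as $n\to\infty$.
\item[(d)] There are two maps in $\mathcal F_d$ with the same first $n$ symbols whose entropies differ by more than $1/n$. Hence any estimate based on the first $n$ symbols has an error greater than $1/(2n)$ for some map in $\mathcal F_d$.
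\end{description}
\end{theorem}

\begin{proof}
In (a)--(c) we may assume that $h>h_n$. Call an edge \emph{long} if it is not in $G_n$, and call a bridge \emph{bad} if it contains a long edge. Let $S$ be branched and $1/s\le t\le s^{-4/5}$. We claim that the bad bridges from a low vertex of $G(S)$ have weight at most
\begin{equation}\label{bad}
\eta=\tfrac12B^3t^n .
\end{equation}
Cut such a bridge just after its first long edge. The second part is a bridge, which contributes a factor at most $B$. For the first part there are two cases.

If only climbs precede the long edge, the first part has length greater than $n-L$. It is determined by the choice of the long edge, among at most $d+1$.

Otherwise, consider the last edge before the long one that is not a climb. It is preceded by a bridge, and it ends at a high vertex, so there are at most two choices for it. Its length equals the level at which it ends. The portion from its start to the end of the long edge therefore has length greater than $n$, and again only the long edge remains to be chosen.

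Since $t^{-L}\le4$, the total weight is at most $(d+1)(4+2B)Bt^n\le\eta$, as claimed.

(a) Put $x=(h-h_n)/h\in(0,1]$ and $q_0=(\log2)/(4h)$. At $t=1/s$,
\[
1-(e^{h_n}t)^{q_0}=1-2^{-x/4}\ge x(1-2^{-1/4})>x/7 .
\]
Take $t>1/s$ so close to $1/s$ that $1-(e^{h_n}t)^{q_0}>x/7$ and $t\le s^{-4/5}$. Every branched $S$ has $q(S)>q_0$. By Lemma~\ref{weights}(b), the paths without long edges from any vertex of $G(S)$ have weight at most $W=2(7B/x)^N$.

A path between low vertices is a product of bridges between low vertices. It can therefore be written as bad bridges alternating with paths that have no long edge. Adding an initial and a final bridge, we see that all the paths from a vertex of $G(S)$ have weight at most
\[
B+B^2W\sum_{r\ge0}(\eta W)^r .
\]
If $\eta W<1$, this is finite for every branched $S$. Simple components have $\sigma=1$, so we would get $\sigma(G)\le1/t<s$, contrary to Lemma~\ref{master}. Thus $\eta W\ge1$. Letting $t\to1/s$, we obtain
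\[
x\le7B\cdot B^{3/N}e^{-nh/N}.
\]
Since $B^{3/N}\le67^{1/3}<4.1$, this proves (a).

(b) Put $K=2000d^2$. By (a), $h-h_n\le h\min(1,Ke^{-nh/N})$. As $\log K>1$, the right side is largest at $h=N(\log K)/n$, where it equals $h$.

(c) By Lemma~\ref{weights}(a), a component with no low vertex has $\sigma\le s^{4/5}$. There are finitely many low vertices, so some component $S$, necessarily branched, has $\sigma(S)=\sigma(G)=s$. Let $R(t)$ be the matrix of the weights of the nonempty bridges between the low vertices of $S$. Define $R_n(t)$ in the same way, omitting the bad bridges. Write $\rho$ for the spectral radius.

The matrix $R(t)$ is irreducible and continuous near $1/s$. We have $\rho(R(1/s))\ge1$, since otherwise the loops at each vertex of $S$ would have finite weight at some $t>1/s$. Applying $R_n(1/s)$ to a positive eigenvector of $R(1/s)$ and using \eqref{bad}, we get $\rho(R_n(1/s))\ge1-O(s^{-n})$. For $1/s\le t<e^{-h_n}$ the loops of $G_n$ have finite weight, so
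\[
st\,\rho(R_n(1/s))\le\rho(R_n(t))\le1 .
\]
Letting $t\to e^{-h_n}$ gives $e^{h-h_n}(1-O(s^{-n}))\le1$, which is (c).

(d) We use the pair of maps by which Tiozzo \cite{T2} shows that entropy is not H\"older continuous at the Feigenbaum kneading angle. Let $r\ge0$ be least with $3\cdot2^r>n$, so that $2^r\le2n/3$. Put $u=t^{2^r}$. After removing their common factor, the series \eqref{dets} are
\[
1-u-u^2+u^3-\cdots\qquad\text{and}\qquad1-u-u^2-u^3-\cdots .
\]
So $D_\infty$ and $D_r$ agree up to degree $n$. Hence $F_\infty$ and $F_r$, and also their extensions to $[0,d]$, have the same first $n$ symbols. Their entropies differ by $2^{-r}\log2\ge3(\log2)/(2n)>1/n$.
\end{proof}

Part (c) is of the same kind as the results for individual maps in \cite{CEE,St,T2}. We include it to show that the uniform bounds (a) and (b) are not obtained at the expense of speed on a fixed map.

\section{Computing the topological entropy}

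Theorem~\ref{main2} gives an algorithm in which the number of symbols is fixed in advance by the tolerance $\epsilon$. As in \cite{DA,ADG,AG}, the symbols are taken as exact input.

\begin{description}
\item[(A)] Choose $n\ge\max\big(2,\,9d^2\log(2000d^2)/\epsilon\big)$ and read the first $n$ symbols.
\item[(B)] Starting from $I_0,\dots,I_d$, build $G_n$ by Lemma~\ref{split}. By Lemma~\ref{column}, each column requires at most $n$ comparisons of addresses. So does each vertex of level $0$, which makes at most $(2d+3)n$ comparisons in all.
\item[(C)] Form the matrix $T_n(t)$ with entry $t^{\tau(v)}$ for each edge $v\to w$ of $G_n$, and zeros elsewhere. If $G_n$ has no loop, then $h_n=0$. Otherwise, by the Perron--Frobenius theorem, $e^{-h_n}$ is the least positive zero of $\det(\mathrm{Id}-T_n(t))$.
\end{description}

Then $h\in[h_n,h_n+\epsilon]$. For fixed $d$, the number of symbols is of order $1/\epsilon$, and by Theorem~\ref{main2}(d) no method can guarantee the same accuracy with a number of smaller order. By Corollary~\ref{rate}, the estimate $\frac1n\log\ell_n$ needs of the order of $\epsilon^{-1}\log^2(1/\epsilon)$ symbols. For a given chaotic map the gain can be much larger.

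\begin{example}
Take the logistic map with kneading sequence $(I_1I_0I_1)^\infty$, one of the test cases of \cite{DA}. Its growth number is $s=(1+\sqrt5)/2$, and $D(t)=(1-t-t^2)/(1-t^3)$. By \eqref{gf}, $\ell_n\sim2s^{n+2}/\sqrt5$, and so
\[
\frac1n\log\ell_n-h\sim\frac1n\log\frac{2s^2}{\sqrt5}.
\]
Column $1$ has vertices at the levels $3j+1$, with $\tau=1$, and $3j+2$, with $\tau=2$, for $j\ge0$. Let $n=3r+2$ with $r\ge1$, and put $u=1+t^3+\dots+t^{3(r-1)}$. Every loop of $G_n$ passes through $(1,1)$ or $(1,2)$, and the first returns to this pair have the weight matrix
\[
\begin{pmatrix}t&t\\ t^3u&t^2u\end{pmatrix}.
\]
Thus $e^{-h_n}$ is the least positive root of $(1-t)(1-t^2u)-t^4u$. After multiplication by $1-t^3$, the equation becomes
\[
1-t-t^2+t^n(1-t+t^2)=0 .
\]
Since $1/s$ is a simple root of $1-t-t^2$, the error $h-h_n$ has exact order $s^{-n}$. In particular, the exponent in Theorem~\ref{main2}(c) cannot be improved.
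\end{example}

\section{Conclusion}

The lap number recursions of \cite{DA,ADG,AG} now come with an explicit error bound. The bound is exact for unimodal maps, and its leading term does not depend on the number of turning points. The same Min-Max symbols determine a finite graph whose loops give the entropy with worst-case error of order $1/n$, which is the best that these symbols allow. We have not optimized the constants. For moderate $n$ the bound of Corollary~\ref{rate} for unimodal maps is smaller than that of Theorem~\ref{main2}(b), and the best dependence on $d$ remains open.

\appendix
\section{Proof of Lemma~\ref{saw}}\label{app}

\begin{proof}
We define a random walk on $G$ that gives each of the paths in question a large probability. The walk starts at one of $I_0,\dots,I_d$, chosen uniformly. At a vertex of level $k$:
\begin{itemize}
\item it stops with probability $1/(dn)$;
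\item it takes each edge to level $0$, of which there are at most $d-1$, with probability $1/(dn)$;
\item if $k=0$, it takes each of the two other edges with probability $\frac12(1-\frac1n)$;
\item if $k\ge1$, it climbs with probability $(1-\frac1n)\frac{k}{k+\tau}$ and falls with probability $(1-\frac1n)\frac{\tau}{k+\tau}$.
\end{itemize}
If $\tau=\infty$, only the first option is available. The probabilities add up to at most $1$, and with the remaining probability the walk is discarded.

A climb or fall from level $k$ to level $k'$ has probability at least
\[
\Big(1-\frac1n\Big)\,\frac{k'}{k}\,\Big(\frac{k}{k+\tau}\Big)^2 .
\]
Let $\gamma$ start at level $0$, have length at most $n$, and repeat no vertex. We bound the probability that the walk follows $\gamma$ and then stops.

The path has at most $n$ edges, so the factors $1-1/n$ have product at least $1/4$. It visits level $0$ at most $d$ times. Hence the edges into level $0$ and the final stop contribute at least $(dn)^{-d}$, and the factors $1/2$ contribute at least $2^{-d}$. The ratios $k'/k$ telescope along each of the at most $d$ stretches at positive levels. All levels are at most $n$, so these ratios contribute at least $n^{-d}$.

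Finally, consider the vertices of one column from which $\gamma$ climbs or falls. They are distinct, so by Lemma~\ref{column} the intervals $[k,k+\tau)$ are disjoint, and they lie in $[1,n)$. The product of the ratios $k/(k+\tau)$ over the column is therefore at least $1/n$. There are $d+2$ columns.

The probability is thus at least
\[
\frac1{4(d+1)}\,(2d)^{-d}\,n^{-4d-4}\ \ge\ (2dn)^{-4d-4}.
\]
Different paths $\gamma$ give disjoint events, and the lemma follows.
\end{proof}

\end{document}
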